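\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Db}{\mathsf{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\grmod}{\mathsf{grmod}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

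\begin{document}

\title[Resolutions of invariant rings]{Noncommutative resolutions of invariant rings of Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act by graded automorphisms on a noetherian Artin-Schelter regular algebra $A$. We prove that $A^G$ has a noncommutative resolution: there is a finite dimensional $G$-module $U$, containing the trivial module, such that $(A\otimes\End U)^G$ has finite global dimension. For polynomial rings this is a theorem of \v Spenko and Van den Bergh. To replace the Koszul complexes in their proof, we introduce standard complexes. Moreover, for a one-dimensional torus acting with trivial homological determinant, we obtain a crepant resolution and a derived equivalence between the two sides of a noncommutative flop. This applies to twisted Segre products.
\end{abstract}

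\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.

On the commutative side, let a reductive group $G$ act linearly on a polynomial ring $A$. The ring $A^G$ is usually singular. For a finite dimensional $G$-module $U$, put
\[\Lambda(U)=(A\otimes\End_kU)^G.\]
If $U$ contains the trivial module, then $A^G=e\Lambda(U)e$ for an idempotent $e$. \v Spenko and Van den Bergh \cite{SV} proved that $U$ can be chosen so that $\Lambda(U)$ has finite global dimension. The simplest example is $A=k[u,v,x,y]$ with $\mathbb G_m$ acting by the weights $1,1,-1,-1$. Here $A^G$ is the Segre product of $k[u,v]$ and $k[x,y]$, and two consecutive characters give an algebra of global dimension $3$ \cite{VdB}.

On the noncommutative side, polynomial rings are replaced by noetherian Artin-Schelter regular (AS-regular) algebras, and one is led to the following question.

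\begin{ques}\label{ques}
Let a reductive group $G$ act rationally by graded automorphisms on a noetherian AS-regular algebra $A$. Is there a finite dimensional $G$-module $U$ with $U^G\ne0$ such that $\Lambda(U)$ has finite global dimension?
\end{ques}

For a finite group the regular representation works. This case and its Hopf analogue underlie noncommutative invariant theory \cite{Ki} and the study of noncommutative quasi-resolutions \cite{QWZ}. Much less is known for groups of positive dimension. The preprint \cite{NHR} studies the Cohen-Macaulay property of $A^G$ for very general members of families with a commutative fibre. We know of no earlier answer to Question \ref{ques} for arbitrary $A$, even for $G=\mathbb G_m$.

Our starting point is an idea of He and Ueyama \cite{HU}. They view a twisted Segre product $R$ as the weight zero part of a densely graded algebra of finite global dimension. A version of Dade's Theorem then transfers finite global dimension to $\qgr R$. This discards the vertex, which is where $R$ is singular. We keep finitely many weight components instead of one, and discard only the modules which vanish in all of them. The vertex then survives, and we show that finite global dimension still descends if the components are well chosen.

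Our main result answers Question \ref{ques} affirmatively.

\begin{thm}[Theorem \ref{thm-main}]\label{thm-i1}
Let $A$ be a noetherian AS-regular algebra, and let a reductive group $G$ act rationally on $A$ by graded automorphisms. Then every finite dimensional $G$-module is a direct summand of a finite dimensional $G$-module $U$ such that $\Lambda(U)$ has finite global dimension.
\end{thm}

We assume nothing further on $A$ or on the action, and $G$ may be disconnected. As a consequence, $A^G$ has finite cohomological dimension (Corollary \ref{cor-cd}). Whether this holds for every noetherian connected graded algebra is a question recorded in \cite{StV}.

The proof in \cite{SV} rests on the Koszul complex of the variables of positive weight for a cocharacter. An AS-regular algebra has no such variables in general. One can still kill the elements of positive weight, then the cohomology this creates, and so on. The difficulty is to show that the process stops. We prove that it stops in degree at most $\ell$, the Gorenstein parameter (Theorem \ref{thm-std}), by moving a supporting line around the Newton polygon of $\Tor^A(k,k)$. This is the new ingredient. The passage from there to Theorem \ref{thm-i1}, by Bott's theorem and induction over the faces of a zonotope, follows \cite{SV}.

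For a one-dimensional torus we obtain a sharper result. Write $A_{[w]}$ for the component of weight $w$.

\begin{thm}[Theorems \ref{thm-crep} and \ref{thm-flop}]\label{thm-i2}
Let $\mathbb G_m$ act nontrivially, with trivial homological determinant, on a noetherian AS-regular algebra $A$ of dimension $d$. Let $\eta$ be the largest weight of $\Tor^A(k,k)$, and let $\Lambda=(A_{[j-i]})_{0\le i,j<\eta}$.
\begin{enumerate}
\item $\Lambda$ is a generalized AS-regular algebra of dimension $d-1$.
\item Let $\mathcal X^+$ (resp.\ $\mathcal X^-$) be the category of finitely generated bigraded $A$-modules modulo those whose weights are bounded above (resp.\ below). Then
\[\Db(\mathcal X^+)\cong\Db(\grmod\Lambda)\cong\Db(\mathcal X^-).\]
\end{enumerate}
\end{thm}

For polynomial rings this is due to Van den Bergh \cite{VdB}, and we adapt the window arguments of \cite{VdB,Or,HL,BFK}. Theorem \ref{thm-i2} yields noncommutative crepant resolutions of twisted Segre products (Corollary \ref{cor-segre}). For commutative Segre products, see \cite{Ha}.

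\section{Preliminaries}

Modules are right modules unless stated otherwise. For a noetherian graded algebra $R$, we write $\grmod R$ for the category of finitely generated graded modules, and $\qgr R$ for its quotient by the finite dimensional ones.

Throughout, $A$ is a \emph{noetherian AS-regular algebra} of dimension $d$ and Gorenstein parameter $\ell$. Thus $A$ is connected graded, noetherian on both sides and of global dimension $d$, and on both sides $\Ext^i_A(k,A)$ is $k(\ell)$ for $i=d$ and zero otherwise.

\begin{dfn}
A \emph{noncommutative resolution} of a connected graded algebra $R$ is a noetherian locally finite $\mathbb N$-graded algebra $\Lambda$ of finite global dimension, with an idempotent $e\in\Lambda_0$ such that $e\Lambda e\cong R$.
\end{dfn}

This is the categorical notion: the perfect complexes over $R$ embed into $\Db(\grmod\Lambda)$. We do not claim that $\Lambda\cong\End_R(\Lambda e)$ in general. A sufficient condition is given in Proposition \ref{prop-dade}.

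Let $\Lambda$ be noetherian, locally finite and $\mathbb N$-graded with $\Lambda_0$ semisimple. Then $\gldim\Lambda$ equals the projective dimension of $\Lambda_0$ (see \cite{RR}). As in \cite{RR}, $\Lambda$ is \emph{generalized AS-regular} of dimension $n$ if $\gldim\Lambda=n$, if $\Ext^i_\Lambda(\Lambda_0,\Lambda)=0$ for $i\neq n$, and if $\Ext^n_\Lambda(-,\Lambda)$ gives a bijection between the graded simple right and left modules.

Suppose that a reductive group $G$ acts rationally on $A$ by graded automorphisms. If $M$ is a finitely generated equivariant module and $N\subseteq M^G$ is an $A^G$-submodule, the Reynolds operator gives $(NA)^G=N$. So $M^G$ is a noetherian $A^G$-module. Hence $A^G$ and $\Lambda(U)$ are noetherian, and $\Lambda(U)$ is finitely generated over $A^G$ on both sides. Note that $\Lambda(U)_0=\End_G U$ is semisimple.

Now suppose that $A$ has a second $\ZZ$-grading, by \emph{weights}. A bidegree is written $y=(\deg y,\wt y)$, and $M\langle y\rangle$ is the shift of $M$ which moves bidegree $0$ to $y$. For a complex $M$ of bigraded modules, put
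\[\supp M=\{y\mid H^*(M)_y\ne0\},\qquad \cell M=\supp(M\otimes^L_Ak),\qquad M^\vee=\operatorname{RHom}_A(M,A).\]
A complex is \emph{perfect} if its total cohomology is finitely generated. It is then quasi-isomorphic to a minimal finite complex of free modules, and its cells are the bidegrees of the basis elements. Everything applies equally to left modules.

Let $E=\cell k$, the finite set of bidegrees of $\Tor^A(k,k)$. We have $k^\vee\cong k\langle -z\rangle[-d]$ with $\deg z=\ell$, and hence
\begin{equation}\label{eq-sym}
E=z-E.
\end{equation}
So the degrees in $E$ lie between $0$ and $\ell$, and the extreme values occur only at $0$ and $z$. Put $\eta_+=\max\wt(E)$ and $\eta_-=-\min\wt(E)$. By \eqref{eq-sym}, $\wt z=\eta_+-\eta_-$. The condition $\wt z=0$ says that the corresponding $\mathbb G_m$-action has trivial homological determinant \cite{JZ}.

\begin{lem}\label{lem-basic}
\begin{enumerate}
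\item Let $P$ be a bounded above complex of free modules with basis in a set $Y$ of bidegrees. Then $\supp(P\otimes_AM)\subseteq Y+\supp M$ for every complex $M$ of left modules. If $M$ is a complex of right modules with $Y\cap\supp M=\emptyset$, then $\Hom(P,M[p])=0$ for all $p$.
\item For every complex $M$ we have $\cell M\subseteq\supp M+E$. If a bidegree has exactly one expression as $u+v$ with $u\in\supp M$ and $v\in E$, then it is a cell of $M$.
\item If $M$ is perfect, then $\cell M^\vee=-\cell M$, and the cells of least degree lie in $\supp M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Filter $P$ by its brutal truncations.

(ii) Filter the minimal free resolution of the left module $k$ by the degrees of its basis elements. The subquotients have zero differential. So $M\otimes_A^Lk$ has a finite filtration whose subquotients are direct sums of homological shifts of $M\langle v\rangle$, $v\in E$. Under the uniqueness hypothesis, exactly one subquotient has cohomology in the given bidegree.

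(iii) The dual of a minimal complex is minimal. In its least degree, a minimal complex $M$ coincides with $M\otimes_Ak$.
\end{proof}

\section{Standard complexes}

In this section, $A$ carries a weight grading. We construct a finite complex which kills exactly the positive weights of $A$.

\subsection{The Newton polygon}
For $c\in\QQ$, put
\[\phi_c=\wt-c\deg,\qquad h_c=\max\phi_c(E).\]
Each $\phi_c$ takes a discrete set of values on $\ZZ^2$. Let $0=v_0,v_1,\dots,v_m=z$ be the vertices of the upper boundary of the convex hull of $E$, in order of increasing degree. Let $c_i$ be the slope of the edge from $v_{i-1}$ to $v_i$, so that $c_1>\dots>c_m$. Put $c_0=\infty$, $c_{m+1}=-\infty$ and $J_i=[c_{i+1},c_i]\cap\QQ$. Then $h_c=\phi_c(v_i)$ for $c\in J_i$.

We say that $M$ has \emph{finite $\phi_c$-levels} if $\phi_c$ takes each value only finitely often on $\supp M$.

\begin{lem}\label{lem-top}
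Let $M\ne0$ be a perfect complex such that $\phi_c$ is bounded above on $\supp M$.
\begin{enumerate}
\item $\max\phi_c(\supp M)=\max\phi_c(\cell M)-h_c$.
\item If $c=c_i$ with $1\le i\le m$, and $M$ has finite $\phi_c$-levels, then $\phi_b$ is bounded above on $\supp M$ for every $b\in J_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Among the points of $\supp M$ maximizing $\phi_c$, let $u$ have least degree. Choose $v\in E$ in the same way. Then $u+v$ has no other expression as such a sum, and Lemma \ref{lem-basic}(ii) gives the formula.

(ii) Let $u\in\supp M$. If $u+v_i\notin\cell M$, then by Lemma \ref{lem-basic}(ii) we have $u+v_i=u'+v$ with $u'\in\supp M$ and $v_i\ne v\in E$. Now $v_i$ is the point of largest degree among those maximizing $\phi_c$ on $E$. So the pair $(\phi_c,\deg)$ is lexicographically larger at $u'$ than at $u$. Also $\phi_b(u')\ge\phi_b(u)$, because $\phi_b(v_i)=h_b$.

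Only finitely many points of $\supp M$ satisfy $\phi_c\ge\phi_c(u)$. Repeating the step, we therefore reach a point of $\cell M-v_i$. Thus $\phi_b(u)\le\max\phi_b(\cell M)-h_b$.
\end{proof}

The next lemma uses the noetherian property on the opposite side.

\begin{lem}\label{lem-level}
Let $S$ be a shift of $k$, and let $P\to S$ be a morphism of perfect complexes with cone $C$. If $\phi_c\ge n$ on $\cell P$ and $\phi_c<n$ on $\supp C$ for some $n$, then $P$ has finite $\phi_c$-levels.
\end{lem}

\begin{proof}
Fix $a\in\QQ$. There is a complex $\cdots\to L^{-1}\to L^0\to A\to 0$ of left modules with two properties: it is exact in the bidegrees with $\phi_c\le a-n$, and each $L^p$ is free with a finite basis in such bidegrees. Indeed, at each step the elements of the kernel in these bidegrees generate a finitely generated submodule.

Let $L'$ be the cone of $L\to A$. By Lemma \ref{lem-basic}(i), $\phi_c>a$ on $\supp(P\otimes^L_AL')$, and $\phi_c<a$ on $\supp(C\otimes_AL)$. In the bidegrees with $\phi_c=a$, we therefore have
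\[H^p(P)\cong H^p(P\otimes_AL)\cong H^p(S\otimes_AL).\]
The last space is finite dimensional, and $H^p(P)=0$ for almost all $p$.
\end{proof}

\subsection{Construction}

\begin{prop}\label{prop-ind}
For $0\le i\le m$ there is a finite complex $\Delta_i$ of free modules with the following properties.
\begin{enumerate}
\item It has one basis element of bidegree $0$, lying in cohomological degree $0$. The bidegree $y$ of every other basis element satisfies $\deg y>0$ and $\phi_c(y)>0$ for all $c<c_i$.
\item For $c\in J_i$, we have $\phi_c\le0$ on $\supp\Delta_i$ and $\phi_c\le-h_c$ on $\supp\Delta_i^\vee$.
\item The point $v_i$ is a cell. Every other cell $y$ satisfies $\deg y<\deg v_i$ and $\phi_c(y)<h_c$ for $c\in J_i\setminus\{c_i\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that (i) and (ii) imply (iii). By Lemma \ref{lem-basic}(ii), every cell $y$ satisfies $\phi_c(y)\le\phi_c(v_i)$ for $c\in J_i$. If $y$ is a cell of largest degree, then $-y\in\supp\Delta_i^\vee$ by Lemma \ref{lem-basic}(iii). So equality holds for all $c\in J_i$, which forces $y=v_i$. For any other cell $y$, the function $c\mapsto\phi_c(v_i-y)$ is strictly decreasing and nonnegative on $J_i$. This gives (iii).

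Take $\Delta_0=A$. For $c\in J_0$ we have $h_c=0$, so $\phi_c\le0$ on the generators of $A$, and (ii) holds.

Now let $i<m$, and assume that $\Delta=\Delta_i$ has been constructed. Write $\phi=\phi_{c_{i+1}}$ and $h=h_{c_{i+1}}$.

\emph{Step 1. Killing the level $\phi=0$.}
The basis element of bidegree $0$ spans a subcomplex $A\subseteq\Delta$, and $\Delta/A$ has a basis in $\phi>0$. By Lemma \ref{lem-basic}(i),
\begin{equation}\label{eq-univ}
\Hom(\Delta\langle y\rangle,X[p])\cong H^p(X)_y\qquad\text{if $\phi(y)=0$ and $\phi\le0$ on $\supp X$.}
\end{equation}
Let $0=y_0,y_1,y_2,\dots$ be the lattice points with $\phi=0$ and $\deg\ge0$, in order of increasing degree. Put $N_0=\Delta$. Given $N_{j-1}$, put $Y_j=H^*(N_{j-1})_{y_j}$. By \eqref{eq-univ} there is a map $Y_j\otimes\Delta\langle y_j\rangle\to N_{j-1}$ which is a quasi-isomorphism in bidegree $y_j$. Let $N_j$ be its cone. Then $\phi\le0$ on $\supp N_j$, and nothing has changed in degrees below $\deg y_j$. So $N=\bigcup_jN_j$ satisfies
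\begin{equation}\label{eq-N}
\supp N\subseteq\{0\}\cup\{\phi<0\}.
\end{equation}

\emph{Step 2. The complex $N$ is finite.}
The complex $N\otimes_Ak$ is filtered with subquotients $\Delta\otimes_Ak$ and $Y_j\otimes(\Delta\otimes_Ak)\langle y_j\rangle[1]$ for $j\ge1$. By (iii), the cohomology of the $j$th subquotient on the line $\phi=h$ is concentrated at $y_j+v_i$, and it is nonzero there if $Y_j\ne0$. These points are distinct, so no cancellation occurs. Thus $y_j+v_i\in\cell N$ whenever $Y_j\neq0$.

By \eqref{eq-N} and Lemma \ref{lem-basic}(ii), every cell of $N$ on the line $\phi=h$ belongs to $E$. Hence
\begin{equation}\label{eq-E}
y_j+v_i\in E\qquad\text{if $j=0$ or $Y_j\ne0$.}
\end{equation}
Since $E$ is finite, almost all $Y_j$ vanish. So $N$ is a finite complex, and it satisfies (i) for the index $i+1$. Moreover $N^\vee$ is a finite iterated extension of homological shifts of the $\Delta^\vee\langle-y_j\rangle$. Hence $\phi\le-h$ on $\supp N^\vee$.

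\emph{Step 3. Both $N$ and $N^\vee$ have finite $\phi$-levels.}
Let $C$ be the cone of the projection $N\to k$ onto degree zero. We have $\phi\ge0$ on $\cell N$, and $\phi<0$ on $\supp C$ by \eqref{eq-N}. So Lemma \ref{lem-level} applies to $N$.

Next, $\phi<h$ on $\cell C$ by Lemma \ref{lem-basic}(ii), so $\phi>-h$ on $\cell C^\vee$. The cone of $C^\vee\to k^\vee$ is $N^\vee$, and $\phi\le-h$ on its support. The left version of Lemma \ref{lem-level} shows that $C^\vee$ has finite $\phi$-levels. Hence so does $N^\vee$.

\emph{Step 4. Property \textup{(ii)}.}
Let $b\in J_{i+1}$. By Step 3 and Lemma \ref{lem-top}(ii), $\phi_b$ is bounded above on $\supp N$ and on $\supp N^\vee$. By Lemma \ref{lem-top}(i), it remains to check that $0\le\phi_b\le h_b$ on $\cell N$.

The lower bound follows from (i). A cell of $N$ has the form $y_j+y$, with $y\in\cell\Delta$ and $j$ as in \eqref{eq-E}. By (iii), both $\phi$ and $\deg$ are nonnegative at $v_i-y$. Since $b\le c_{i+1}$, so is $\phi_b$. Therefore $\phi_b(y_j+y)\le\phi_b(y_j+v_i)\le h_b$. We may thus take $\Delta_{i+1}=N$.
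\end{proof}

Choose $i$ with $c_{i+1}\le0<c_i$, and pass to the minimal model of $\Delta_i$. Since $\phi_0=\wt$, we obtain the following.

\begin{thm}\label{thm-std}
There is a minimal finite complex $\Delta$ of free modules such that:
\begin{enumerate}
\item one basis element has bidegree $0$ and cohomological degree $0$, and the bidegrees $y$ of the others satisfy $0<\deg y\le\ell$ and $0<\wt y\le\eta_+$;
\item $\wt\le0$ on $\supp\Delta$, and $\wt\le-\eta_+$ on $\supp\Delta^\vee$.
\end{enumerate}
\end{thm}

We call $\Delta$ the \emph{standard complex} of the weight grading.

\begin{ex}
For a polynomial ring, $\Delta$ is the Koszul complex of the variables of positive weight. For $A=k\langle x,y\rangle/(x^2y-yx^2,\,xy^2-y^2x)$ with $\wt x=1$ and $\wt y=-1$, the vertices are $(0,0)$, $(1,1)$, $(3,1)$, $(4,0)$. Here $\Delta$ resolves $A/xA$, although $xA$ is not a two-sided ideal.
\end{ex}

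\subsection{The equivariant version}
Let a reductive group $G$ act rationally on $A$ by graded automorphisms. Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G^\circ$, and call the roots of $B$ positive. Let $X(T)$ be the character lattice.

Choose a finite set $\Omega\subseteq X(T)$ which spans $X(T)_{\mathbb R}$, is stable under the normalizer $N_G(T)$, and contains all $T$-weights of the spaces $A_{j_1}\otimes\dots\otimes A_{j_s}$ with $j_1+\dots+j_s\le\ell$. The point of the next result is that $\Omega$ does not depend on $\lambda$.

\begin{prop}\label{prop-eq}
Let $\lambda$ be a dominant cocharacter of $T$. There is a bounded complex $D$ of $B$-equivariant graded $A$-modules, with a subcomplex $A\subseteq D$, such that:
\begin{enumerate}
\item all $\lambda$-weights of $H^*(D)$ are at most $0$;
\item $D/A$ has a finite filtration whose subquotients are shifts of $k_f\otimes A$, where $k_f$ is the character of $B$ given by some $f\in\Omega$ with $\lambda(f)>0$.
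\end{enumerate}
\end{prop}

\begin{proof}
Grade $A$ by $\lambda$-weights, and put $D_0=A$. Let $C_j$ be the part of $D_{j-1}$ of degree $j$ and positive weight. It is a finite complex of finite dimensional $B$-modules, because $\lambda$ is dominant. Let $D_j$ be the cone of the multiplication map $C_j\otimes A\to D_{j-1}$. Then $D_j$ has no cohomology of positive weight in degrees at most $j$. Hence $\wt\le0$ on the support of $D_\infty=\bigcup_jD_j$.

Both $D_\infty/A$ and $\Delta/A$ have bases of positive weight. By Lemma \ref{lem-basic}(i), both $D_\infty$ and $\Delta$ represent the functor $\Hom(A,-)$ on complexes supported in $\wt\le0$. They are therefore isomorphic in the derived category of bigraded modules.

The part of $D_\infty\otimes_Ak$ of degree $j\ge1$ is $C_j[1]$. So $C_j$ is acyclic for $j>\ell$, by Theorem \ref{thm-std}(i). Thus $D=D_\ell$ is quasi-isomorphic to $D_\infty$, which proves (i). By induction, the $T$-weights of $C_j$ lie in $\Omega$ for $j\le\ell$. Composition series of the terms of the $C_j$ now give (ii).
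\end{proof}

\section{Resolutions of invariant rings}

In this section, we prove the main theorem and derive its first consequences. We keep the notation of the previous subsection.

\subsection{The choice of $U$}
Let $W$ be the Weyl group of $G^\circ$, let $\rho$ be the half sum of the positive roots, and let $V(\chi)$ be the simple $G^\circ$-module of highest weight $\chi$. Consider the zonotope
\[Z=\sum_{f\in\Omega}[-f,f],\]
and let $\|\cdot\|$ be the norm with unit ball $Z$. For a real number $r_0\ge\max\{1,\|\rho\|\}$, put
\[\Sigma=\{\chi\in X(T)\text{ dominant}\mid\|\chi+\rho\|\le r_0\},\qquad U=\Ind_{G^\circ}^G\bigoplus_{\chi\in\Sigma}V(\chi)^*,\qquad\Lambda=\Lambda(U).\]
The set $\Sigma$ is finite and contains $0$. Every component of $G$ contains an element normalizing $T$ and $B$, and such an element preserves $\Sigma$. So the $G^\circ$-constituents of $U^*$ are the $V(\chi)$ with $\chi\in\Sigma$.

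The algebra $\Lambda$ acts on the right of $M\otimes U^*$ for every $A$-module $M$. If $M$ is equivariant for a subgroup of $G$, the two actions commute. For dominant $\chi$, define the graded $\Lambda$-module
\[Q(\chi)=\Hom_{G^\circ}(V(\chi),A\otimes U^*)\cong(\Ind_{G^\circ}^GV(\chi)^*\otimes A\otimes U^*)^G.\]
For $\chi\in\Sigma$, it is a direct summand of $(U\otimes A\otimes U^*)^G=\Lambda$.

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$. For $\mu\in X(T)$ and a bounded complex $M$ of $B$-equivariant graded $A$-modules, let
\[\Psi_\mu(M)=\big(\textstyle\bigwedge^\bullet\mathfrak n^*\otimes M\otimes U^*\big)_\mu\]
be the part of $T$-weight $\mu$ of the Chevalley-Eilenberg complex. This is an exact functor to complexes of graded $\Lambda$-modules, and $\Psi_\mu(k_f\otimes A)=\Psi_{\mu-f}(A)$.

Kostant's form of Bott's theorem \cite{Ko} states that $H^p(\mathfrak n,V(\nu))$ is the sum of the characters $w(\nu+\rho)-\rho$, over all $w\in W$ of length $p$. Decomposing $A\otimes U^*$ into isotypic components, we get:
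\begin{equation}\label{eq-bott}
\Psi_\mu(A)\simeq\begin{cases}Q(\nu)[-\operatorname{length}(w)]&\text{if $\mu+\rho=w(\nu+\rho)$ with $w\in W$ and $\nu$ dominant},\\0&\text{if there are no such $w$ and $\nu$.}\end{cases}
\end{equation}

\begin{prop}\label{prop-Q}
Every $Q(\chi)$ has finite projective dimension over $\Lambda$.
\end{prop}

\begin{proof}
For $x\in X(T)_{\mathbb R}$, let $F(x)$ be the smallest face of $\|x\|Z$ containing $x$. The pair $\kappa(x)=(\|x\|,-\dim F(x))$ is $W$-invariant. We use induction on $\kappa(\chi+\rho)$ in the lexicographic order. This is legitimate, since a bounded set contains only finitely many weights. If $\chi\in\Sigma$, then $Q(\chi)$ is projective.

Let $\chi\notin\Sigma$, and put $x=\chi+\rho$ and $r=\|x\|>r_0$. Choose a cocharacter $\lambda\ne0$ whose set of maximum points on $rZ$ is $F(x)$. For a positive root $\alpha$, we have $s_\alpha x\in rZ$, and so $\langle x,\alpha^\vee\rangle\lambda(\alpha)\ge0$. Since $\langle x,\alpha^\vee\rangle>0$, the cocharacter $\lambda$ is dominant. Let $D$ be the complex of Proposition \ref{prop-eq}.

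We claim that $\Psi_\chi(D)$ is acyclic. For $\chi'\in\Sigma$, we have
\[\lambda(\chi'+\rho)\le r_0\max\lambda(Z)<r\max\lambda(Z)=\lambda(\chi+\rho).\]
So all $\lambda$-weights of $U^*$ are smaller than $\lambda(\chi)$. Those of $\bigwedge^\bullet\mathfrak n^*$ and of $H^*(D)$ are at most $0$. This proves the claim.

It follows that $Q(\chi)\simeq\Psi_\chi(A)$ is a finite iterated extension of shifts of the complexes $\Psi_{\chi-f}(A)$, where $f\in\Omega$ and $\lambda(f)>0$. By \eqref{eq-bott} and the induction hypothesis, it suffices to show that $\kappa(x-f)<\kappa(x)$ for such $f$.

Write $x=\sum_{g\in\Omega}a_gg$ with $|a_g|\le r$. Since $x$ maximizes $\lambda$ on $rZ$, we have $a_f=r$. So the segment from $x$ to $x-2rf$ lies in $rZ$. As $r>1$, the point $x-f$ is in the relative interior of this segment. Hence $\|x-f\|\le r$. If equality holds, then $F(x-f)$ contains $x$, and therefore contains $F(x)$. The inclusion is strict because $\lambda(x-f)<\lambda(x)$. In both cases $\kappa(x-f)<\kappa(x)$.
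\end{proof}

\begin{thm}\label{thm-main}
The algebra $\Lambda=\Lambda(U)$ has finite global dimension, and it is a noncommutative resolution of $A^G$. Any given finite dimensional $G$-module is a direct summand of a power of $U$ when $r_0$ is large.
\end{thm}

\begin{proof}
Since $G$ is linearly reductive, the minimal resolution of $k$ can be taken equivariant, with terms $E_p\otimes A$ for $0\le p\le d$. Applying $(U\otimes-\otimes U^*)^G$ gives a finite resolution of the $\Lambda$-module $\Lambda_0$. Its $p$th term is a direct summand of $(U\otimes E_p\otimes A\otimes U^*)^{G^\circ}$, which is a finite direct sum of shifts of modules $Q(\chi)$. By Proposition \ref{prop-Q}, $\Lambda_0$ has finite projective dimension, so $\gldim\Lambda<\infty$.

The module $U$ has a trivial summand because $0\in\Sigma$. The corresponding idempotent $e$ satisfies $e\Lambda e=A^G$. The last assertion holds because every $G$-module is a summand of the module induced from its restriction to $G^\circ$.
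\end{proof}

Replacing $U$ by a power does not change the Morita class of $\Lambda(U)$, so Theorem \ref{thm-i1} follows.

\subsection{Consequences}
Write $R=A^G$, and let $H^p_{\mathfrak m}=\varinjlim_n\Ext^p_R(R/R_{\ge n},-)$ denote local cohomology.

\begin{cor}\label{cor-cd}
Let $g=\gldim\Lambda$.
\begin{enumerate}
\item Every finitely generated graded $R$-module has a resolution of length at most $g$ by summands of finite direct sums of shifts of $(U\otimes A)^G$.
\item $H^p_{\mathfrak m}=0$ for $p>g$. In particular, the noncommutative projective scheme of $R$ has finite cohomological dimension in the sense of \cite{AZ}.
\end{enumerate}
\end{cor}

\begin{proof}
A graded $R$-module $N$ equals $Me$, where $M=N\otimes_Re\Lambda$. For (i), multiply a projective resolution of $M$ by $e$.

For (ii), we use an injective resolution of $M$ instead. It suffices to show that $H^p_{\mathfrak m}(Je)=0$ for $p>0$ and every graded injective $\Lambda$-module $J$. We have
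\[\Ext_R^p(R/R_{\ge n},Je)\cong\Hom_\Lambda(\Tor_p^R(R/R_{\ge n},e\Lambda),J).\]
The Tor module is finite dimensional, since $e\Lambda$ is a noetherian left $R$-module. For $p>0$ it lives in degrees at least $n$. So the transition maps to the $n$th Tor module are eventually zero, and the direct limit vanishes.
\end{proof}

Now let $G$ be a torus. Following \cite{HU}, call $A$ \emph{densely graded} if $A_{[0]}/A_{[\chi]}A_{[-\chi]}$ is finite dimensional for every character $\chi$. The argument behind Dade's Theorem in \cite{HU} shows that the resolution then changes nothing away from the vertex.

\begin{prop}\label{prop-dade}
Let $A$ be densely graded by the characters of a torus. Let $\Lambda=\Lambda(U)$, where $U$ is any finite sum of characters including the trivial one. Then $M\mapsto Me$ induces an equivalence $\qgr\Lambda\cong\qgr R$. If $\Ext_\Lambda^p(\Lambda_0,\Lambda)=0$ for $p=0,1$, then also $\Lambda\cong\End_R(\Lambda e)$.
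\end{prop}

\begin{proof}
Put $\bar\Lambda=\Lambda/\Lambda e\Lambda$, and let $e_\chi$ be the idempotent of a one-dimensional summand of $U$. The algebra $e_\chi\bar\Lambda e_\chi$ is finite dimensional by density, and $e_\chi\bar\Lambda$ is finitely generated over it. Hence $\dim\bar\Lambda<\infty$.

The functor $M\mapsto Me$ identifies $\grmod R$ with the quotient of $\grmod\Lambda$ by the $\bar\Lambda$-modules. If $Me$ is finite dimensional, then so are $Me\Lambda$ and $M/Me\Lambda$, and hence $M$. This proves the equivalence.

The kernel and cokernel of $\Lambda e\otimes_Re\Lambda\to\Lambda$ are finitely generated $\bar\Lambda$-modules, so they are finite dimensional. Under the vanishing hypothesis, applying $\Hom_\Lambda(-,\Lambda)$ therefore gives $\Lambda\cong\Hom_\Lambda(\Lambda e\otimes_Re\Lambda,\Lambda)\cong\End_R(\Lambda e)$.
\end{proof}

\section{Crepant resolutions and flops}

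In this section, $A$ carries a nontrivial weight grading with $\eta_+=\eta_-=\eta$. Thus $\eta>0$ and $\wt z=0$. Put
\[I=\{0,\dots,\eta-1\},\qquad\Lambda=(A_{[j-i]})_{i,j\in I}.\]
This algebra is $\Lambda(U)$ for a sum $U$ of $\eta$ consecutive characters, including the trivial one.

\subsection{Windows}
For a right module $M$ and a left module $M'$, put $M_I=\bigoplus_{i\in I}M_{[i]}$ and $M'_{-I}=\bigoplus_{i\in I}M'_{[-i]}$. These are a right and a left $\Lambda$-module.

Let $\mathcal W$ be the category of perfect complexes whose cells have weights in $I$. The free modules $A\langle y\rangle$ with $\wt y\in I$ restrict to the indecomposable graded projective $\Lambda$-modules, with the same morphisms. So $F\mapsto F_I$ identifies $\mathcal W$ with the category of finite complexes of such projectives, and
\begin{equation}\label{eq-dual}
\operatorname{RHom}_\Lambda(F_I,\Lambda)\simeq(F^\vee)_{-I}\qquad\text{for }F\in\mathcal W.
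\end{equation}
Let $\mathcal T$ be the category of perfect complexes whose cohomology has weights bounded above.

\begin{lem}\label{lem-trunc}
Let $M$ be a perfect complex.
\begin{enumerate}
\item For $n\in\ZZ$ there is a triangle $M'\to M\to M''$ of perfect complexes such that $\wt\ge n$ on $\cell M'$, $\wt<n$ on $\supp M''$, and $\wt<n+\eta$ on $\cell M''$.
\item If $M\in\mathcal T$ and $\wt\ge0$ on $\cell M$, then $\wt\le-\eta$ on $\supp M^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathcal F_n$ consist of the perfect complexes with cells in $\wt\ge n$. Let $\mathcal S_n$ be the triangulated category generated by the $\Delta\langle y\rangle$ with $\wt y<n$. By Lemma \ref{lem-basic}(i), $\Hom(\mathcal F_n,\mathcal S_n)=0$. So the complexes admitting a triangle with $M'\in\mathcal F_n$ and $M''\in\mathcal S_n$ form a triangulated subcategory.

This subcategory contains $A\langle y\rangle$ for $\wt y\ge n$. It contains the other $A\langle y\rangle$ by descending induction on $\wt y$, since the cone of $A\langle y\rangle\to\Delta\langle y\rangle$ has cells of larger weight. Hence it contains all perfect complexes. Theorem \ref{thm-std} gives the bounds for $M''$.

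(ii) Take $n$ larger than all weights in $\supp M$. Then $\cell M'$ and $\supp M'$ are disjoint, so $M'=0$ by Lemma \ref{lem-basic}(iii). Thus $M\in\mathcal S_n$. By Theorem \ref{thm-std}(ii), $\wt$ is bounded above on $\supp M^\vee$. Now apply Lemma \ref{lem-top}(i) to $M^\vee$ with $c=0$.
\end{proof}

\begin{thm}\label{thm-crep}
The algebra $\Lambda$ is generalized AS-regular of dimension $d-1$. If $A$ is densely graded and $d\ge3$, then
\[\Lambda\cong\End_{A_{[0]}}\big(A_{[0]}\oplus A_{[-1]}\oplus\dots\oplus A_{[1-\eta]}\big).\]
\end{thm}

\begin{proof}
Let $K=k\langle(0,i)\rangle$ with $i\in I$, so that $K_I$ is the simple $\Lambda$-module at the vertex $i$. Apply Lemma \ref{lem-trunc} to the weight grading with $n=0$, and to its negative with $n=1-\eta$. We obtain triangles $K_+'\to K\to K_+''$ and $K_-'\to K\to K_-''$ with the following bounds on weights.
\[
\begin{array}{c|cccc}
&\cell K'&\supp K''&\cell K''&\supp (K')^\vee\\\hline
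+&\ge0&\le-1&\le\eta-1&\le-\eta\\
-&\le\eta-1&\ge\eta&\ge0&\ge1
\end{array}
\]
Define $F$ by a triangle $F\to K_+'\oplus K_-'\to K$. The octahedral axiom gives triangles $F\to K_+'\to K_-''$ and $F\to K_-'\to K_+''$. The first and third columns show that $F\in\mathcal W$. The second column gives $F_I\simeq K_I$, so $K_I$ has finite projective dimension. The last column and \eqref{eq-dual} give
\[\operatorname{RHom}_\Lambda(K_I,\Lambda)\simeq(F^\vee)_{-I}\simeq(K^\vee)_{-I}[1].\]
Since $\wt z=0$, the complex $K^\vee$ is a copy of $k$ in weight $-i$ and cohomological degree $d$. So $\Ext^p_\Lambda(K_I,\Lambda)$ vanishes for $p\ne d-1$, and for $p=d-1$ it is a shift of the simple left module at $i$. This proves the first assertion. The second follows from Proposition \ref{prop-dade}.
\end{proof}

\begin{thm}\label{thm-flop}
There are triangle equivalences $\Db(\mathcal X^+)\cong\Db(\grmod\Lambda)\cong\Db(\mathcal X^-)$.
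\end{thm}

\begin{proof}
By Theorem \ref{thm-crep}, $\mathcal W\cong\Db(\grmod\Lambda)$. By \cite{Mi}, $\Db(\mathcal X^+)$ is the Verdier quotient of the category of perfect complexes by $\mathcal T$. We show that $\mathcal W$ maps to it by an equivalence.

Let $F_1,F_2\in\mathcal W$ and $X\in\mathcal T$. Take the triangle $X'\to X\to X''$ of Lemma \ref{lem-trunc}(i) with $n=0$, and note that $X'\in\mathcal T$. Every morphism $F_1\to X$ factors through $X'$, by Lemma \ref{lem-basic}(i). Moreover, $F_2\otimes^L_A(X')^\vee$ is supported in $\wt\le-1$ by Lemma \ref{lem-trunc}(ii). So $\Hom(X',F_2[p])=0$ for all $p$.

Morphisms from $F_1$ to $F_2$ in the quotient are computed by roofs $F_1\leftarrow Y\to F_2$ whose left leg has cone in $\mathcal T$. By the factorization above, the roofs with a cone of the form $X'$ are cofinal. For these, $\Hom(Y,F_2)=\Hom(F_1,F_2)$. Hence the functor is fully faithful.

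The complex $\Delta\langle y\rangle$ lies in $\mathcal T$. In the quotient, it expresses $A\langle y\rangle$ through free modules of weights in $(\wt y,\wt y+\eta]$. By Theorem \ref{thm-std}(ii), the dual of the standard complex of left modules also lies in $\mathcal T$. It expresses $A\langle y\rangle$ through free modules of weights in $[\wt y-\eta,\wt y)$. By induction, every $A\langle y\rangle$ lies in the image of $\mathcal W$, so the functor is essentially surjective. Reversing the weights gives the assertion for $\mathcal X^-$.
\end{proof}

\subsection{Twisted Segre products}
Let $A'$ and $A''$ be noetherian AS-regular algebras generated in degree $1$, and let $\psi:A''\otimes A'\to A'\otimes A''$ be a twisting map in the sense of \cite{HU}. Give $A'_i\otimes A''_j$ the weight $i-j$ in the smash product $S=A'\#_\psi A''$. The twisted Segre product $A'\circ_\psi A''$ is $S_{[0]}$, and $S$ is densely graded by \cite[Proposition 4.11]{HU}.

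\begin{cor}\label{cor-segre}
Assume that $A'$ and $A''$ have the same Gorenstein parameter $n$, and that $S$ is a noetherian AS-regular algebra of dimension $d\ge3$. Then
\[\End_{A'\circ_\psi A''}\big(S_{[0]}\oplus S_{[-1]}\oplus\dots\oplus S_{[1-n]}\big)\]
is a noetherian generalized AS-regular algebra of dimension $d-1$. It is a noncommutative resolution of $A'\circ_\psi A''$, and the two algebras have equivalent categories $\qgr$.
\end{cor}

\begin{proof}
The algebra $S$ is free as a left $A'$-module. So the minimal resolution of $k\otimes_{A'}S\cong A''$ is induced from that of $k$ over $A'$, and the largest weight of a cell is $n$. The largest weight in its support is $0$, so $\eta_+=n$ by Lemma \ref{lem-top}(i). Since $\psi$ is bijective, $S$ is also free as a left $A''$-module, and the same argument gives $\eta_-=n$. Now apply Theorem \ref{thm-crep} and Proposition \ref{prop-dade}.
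\end{proof}

\end{document}
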